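# Projective quantum Monte Carlo simulations guided by unrestricted neural network states of optimal depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many hidden layers an unrestricted Boltzmann machine needs in order to guide projective quantum Monte Carlo (PQMC) simulations of the ferromagnetic quantum Ising chain. Earlier simulations suggested that one layer makes the required walker population polynomial in the number of spins $N$. We prove that a network of fixed depth, with its hidden spins summed exactly, only returns the variational energy per spin unless the population is exponential. An exponential bound also holds for the growth estimator when the hidden spins are sampled. We then construct, without optimization, networks with $O(\ln^2N)$ layers that reproduce every ground-state amplitude to relative error $N^{-2}$, at any transverse field. They give a PQMC algorithm of provably polynomial cost whose population does not grow with $N$. At the critical point this depth is optimal. There, one walker and $O(\ln^2 e_{\rm rel}^{-1})$ layers reach a relative error $e_{\rm rel}$, whereas with a small constant fraction of that depth the growth estimator requires exponentially many walkers.

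## I. Introduction

Projective quantum Monte Carlo (PQMC) algorithms give exact ground-state energies of sign-problem-free Hamiltonians when the population of random walkers is infinite. Their cost is therefore set by the population $N_w$ needed to make the bias negligible. Without importance sampling, $N_w$ was found to grow exponentially with the system size $N$ even for the quantum Ising chain [1].

Inack, Santoro, Dell'Anna, and Pilati [2] guided these simulations with an unrestricted Boltzmann machine (uRBM) having one hidden layer and three parameters. Their data indicated a polynomial population, $N_w\sim N^{0.55}$ at the critical point. Neural-network guides have since been trained on the walkers themselves [3] and applied to spin glasses [4]. On the other hand, Nemec argued, from perturbation theory and numerics, that an inexact guide eventually leads to exponential cost [5]. General convergence theorems [6,7] do not settle the matter, since their constants depend on the system size.

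The accuracy of deeper networks has also been studied. They can encode Trotterized imaginary-time evolution [8], and uRBMs with up to three layers were optimized in Ref. [9]. For an equivalent imaginary-time Ansatz, the data of Ref. [10] suggested that a depth proportional to $\ln N$ suffices at criticality. For Gaussian matrix product states of a critical hopping chain, Ref. [11] proved that the number of virtual modes must grow faster than $\ln N$, and estimated heuristically that it grows as $\ln^2N$.

In this Article we prove that uRBM-guided PQMC has polynomial cost at every transverse field if the network has $O(\ln^2N)$ layers. This holds at fixed *absolute* energy error, with a population independent of $N$. We also prove exponential lower bounds on the population for networks of fixed depth. At the critical point we show that order $\ln^2N$ layers are necessary, both for representing the ground state and for keeping the population polynomial. All results are analytical.

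Section II constructs the networks and bounds their variational accuracy. Section III analyzes the walker population. Section IV contains our conclusions and the limits of the results.

## II. Deep unrestricted neural network states for the quantum Ising chain

We consider a ring with an even number $N\ge8$ of spins,

$$H=-\sum_i\sigma^z_i\sigma^z_{i+1}-\Gamma\sum_i\sigma^x_i,\qquad\Gamma>0. \tag{1}$$

The ground state $\Psi_0(x)$ is positive, and its energy obeys $N\le|E_0|\le(1+\Gamma)N$. The diagonal part of $H$ is denoted by $E_{\rm cl}(x)$. Positive constants $c,C$ may change from line to line and depend only on $\Gamma$ unless otherwise stated.

The uRBM with $L\ge1$ hidden layers is $\Psi(x)=\sum_h\phi(x,h)$, where $h^0=x$ and

$$\phi(x,h)=\exp\Big(\sum_{l=0}^LK_l\sum_ih^l_ih^l_{i+1}+\sum_{l=1}^LK'_l\sum_ih^{l-1}_ih^l_i\Big). \tag{2}$$

The couplings are real, and the case $L=1$ is the Ansatz of Ref. [2]. We write $E_{\rm var}$ for the variational energy of $\Psi$.

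Both $\Psi$ and $\Psi_0$ depend only on the set $D$ of domain walls, and we normalize them to one at $D=\emptyset$. We attach a Jordan–Wigner fermion $f_b$ to each bond [12], so that

$$\sigma^z_b\sigma^z_{b+1}=1-2f_b^\dagger f_b,\qquad\sigma^x_{b+1}=(f_b^\dagger-f_b)(f^\dagger_{b+1}+f_{b+1}),$$

with $f_{N+1}=-f_1$. Write $f_b=N^{-1/2}\sum_ke^{ikb}f_k$, where $k\in(-\pi,\pi)$ runs over odd multiples of $\pi/N$. For $k>0$, let $\tau_k^{x,z}$ be Pauli matrices in the basis $|0\rangle$, $if_k^\dagger f^\dagger_{-k}|0\rangle$. On these pair states,

$$\sum_i\sigma^z_i\sigma^z_{i+1}=2\sum_{k>0}\tau^z_k,\qquad\sum_i\sigma_i^x=2\sum_{k>0}(\tau_k^x\sin k-\tau_k^z\cos k).$$

Hence $\Psi$ is a product over $k>0$ of vectors

$$\big(\alpha\sin\tfrac k2,\ \beta\cos\tfrac k2\big)\propto(\cos\theta_k,\sin\theta_k).$$

Set $u=\sin^2(k/2)$. One starts from $\alpha=\beta=1$, which is the constant function, and proceeds from the deepest layer to the visible one. Intralayer and interlayer couplings act, respectively, as

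$$\beta\to p\beta,\qquad(\alpha,\beta)\to q(\alpha,\beta)+(1-q)[u\alpha+(1-u)\beta](1,1), \tag{3}$$

where $p=e^{-4K}$ and $q=\tanh^2K'$. Thus $\alpha$ and $\beta$ are polynomials in $u$ of degree at most $L$, positive on $[0,1]$. Expanding the product state, with $g=\beta/\alpha$, gives

$$\Psi(D)={\rm Pf}\,(A_{b-a})_{a,b\in D},\qquad A_r=\frac2N\sum_{k>0}g(u)\cot\frac k2\,\sin kr. \tag{4}$$

The ground state has the same form, with angles $\theta^0_k$, amplitudes $A^0_r$, and

$$g_0=\frac{\varepsilon+\Gamma-1}{\varepsilon+\Gamma+1},\qquad\varepsilon=\sqrt{(1-\Gamma)^2+4\Gamma u}.$$

In terms of $\delta_k=\theta_k-\theta^0_k$,

$$E_{\rm var}-E_0=\sum_{k>0}4\varepsilon_k\sin^2\delta_k. \tag{5}$$

Our first step is to show that Eq. (3) generates Stieltjes continued fractions. The same device is used to design optimal finite-difference grids [13]. Let $t(m)=\sinh^2(m/2)$.

**Lemma 1.** *Let $\nu$ be a positive measure of total mass less than one, consisting of an atom at $m=0$ and $L$ atoms at distinct positive points. Then a uRBM with $L$ hidden layers and positive couplings has*

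$$g(u)=\int\frac{u}{u+t(m)}\,d\nu(m). \tag{6}$$

*Proof.* For $F=1/g-1$, the maps (3) read

$$F\to\frac{F+1}p-1,\qquad\frac1F\to\frac1{qF}+\frac{1-q}q\,u.$$

Let $\mathcal G_L$ be the class of functions $G_0+\sum_{j=1}^LG_ju/(u+t_j)$, and $\mathcal S_L$ the class of sums $\sum_{j=1}^La_j/(u+z_j)$. All parameters are positive and the poles are distinct.

Such functions are monotone between their poles, so their zeros are simple, negative, and interlace the poles. Partial fractions then give two facts:

- If $G\in\mathcal G_L$, then $1/G=1/G(\infty)+S$ with $S\in\mathcal S_L$.
- If $S\in\mathcal S_L$ and $L\ge1$, then $1/S=bu+G$ with $b>0$ and $G\in\mathcal G_{L-1}$.

Since $g\in\mathcal G_L$ and $g(\infty)<1$, we have $F=F(\infty)+S$ with $F(\infty)>0$. Undoing the first map with $p=1/[1+F(\infty)]$ leaves $pS$. Write $1/(pS)=bu+G$ and undo the second map with $q=1/(1+b)$. This leaves $1/(qG)$, which has the form of $F$ with one pole fewer. After $L$ rounds, a last intralayer step leaves $F=0$. Every $p$ and $q$ lies in $(0,1)$. ∎

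The proof computes the couplings. In particular,

$$e^{-4K_0}=\int d\nu,\qquad\sinh^2K_1'=\int t\,d\nu\Big/\!\int d\nu. \tag{7}$$

To find the amplitudes, we insert $\cot\frac k2\cdot u/(u+t)=2\sum_{j\ge1}e^{-mj}\sin jk$ in Eq. (4). For $0<r<N$ this yields

$$A_r=\int\frac{e^{-mr}+e^{-m(N-r)}}{1+e^{-mN}}\,d\nu(m). \tag{8}$$

The function $g_0$ is analytic off the cut of $\varepsilon$ and tends to one at infinity. Cauchy's formula, applied to its jump across the cut, gives Eqs. (6) and (8) with a probability measure $\nu_0$. This measure has an atom of weight $\max(0,1-1/\Gamma)$ at zero, and the density

$$\frac{d\nu_0}{dm}=\frac{\sqrt{2(\cosh m-\cosh m_*)/\Gamma}}{\pi\sinh m}\le Ce^{-m/2},\qquad m>m_*=|\ln\Gamma|.$$

The interval $(m_*,m_*+1/N)$ has mass at least $cN^{-3/2}$. At $\Gamma=1$ the density is $1/[\pi\cosh(m/2)]$. With $\bar r=\min(r,N-r)$, it follows that

$$A_r^0\ge cN^{-3/2}e^{-m_*\bar r},\qquad\text{and}\quad A^0_r\ge c/r\ \text{ if }\Gamma=1. \tag{9}$$

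We also need the following inequality, in which $\triangle$ is the symmetric difference:

$$\Psi_0(D\triangle D')\ge\Psi_0(D)\,\Psi_0(D'). \tag{10}$$

To derive it, pass to dual spins $\mu_b=\pm1$ that diagonalize the operators toggling each wall. In this basis $H$ is again a ferromagnetic Ising chain, and the state $D=\emptyset$ is the constant function. A Trotter product applied to this state has normalized amplitudes $\langle\prod_{b\in D}\mu_b\rangle$, evaluated on the boundary of a classical ferromagnet. The second Griffiths inequality, $\langle\mu_D\mu_{D'}\rangle\ge\langle\mu_D\rangle\langle\mu_{D'}\rangle$ [14], gives Eq. (10) in the limit.

**Theorem 1.** *For every $\Gamma>0$ there are explicit uRBMs with positive couplings and the following properties.*

*(a) For $0<\delta<1$, a depth $L\le C\ln^2(N/\delta)$ gives $|\Psi(x)/\Psi_0(x)-1|\le\delta$ for all $x$.*

*(b) For $\ell\ge2$, a depth $L\le C\ln^2\ell$ gives $E_{\rm var}-E_0\le CN/\ell$ for all $N$.*

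*Proof.* We discretize $\nu_0$ by composite Gauss quadrature, a standard way of building exponential sums. Given $\ell$ and an integer $n$, divide the range of $m-m_*$ into

$$I_0=[0,1/\ell],\qquad I_j=[2^{j-1}/\ell,\,2^j/\ell],\quad1\le j\le J=\lceil\log_2(3n\ell)\rceil.$$

On each interval, replace the continuous part of $\nu_0$ by its $n$-point Gauss rule. This rule has positive weights and interior nodes, and is exact up to degree $2n-1$. Discard the remaining tail, whose mass is at most $C4^{-n}$.

Keep the atom at zero if $\Gamma>1$. Otherwise insert one, lighter than the discarded tail and small enough not to affect the estimates below. Lemma 1 turns the resulting measure into a network with $L=n(J+1)$.

Consider the disk concentric with one of the intervals, with radius equal to the length of that interval. Suppose an integrand is analytic there and bounded by $f_{\max}$. Taylor expansion shows that the quadrature error is at most $4f_{\max}4^{-n}$ times the mass of the interval.

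(a) Take $\ell=N$. On the disks with $j\ge1$ we have ${\rm Re}\,m\ge m_*+1/(2N)$, so $|1+e^{-mN}|\ge1-e^{-1/2}$. On the disk with $j=0$ we have $|{\rm Im}\,m|\le1/N$, so $|1+e^{-mN}|\ge1$. The integrand of Eq. (8) is therefore at most $6e^{-m_*\bar r}$ on every disk. By Eq. (9),

$$|A_r-A_r^0|\le\eta A^0_r,\qquad\eta=CN^{3/2}4^{-n}.$$

Now expand the Pfaffian (4) in $A-A^0$. Each correction corresponds to a nonempty set $\mathcal M$ of disjoint pairs in $D$. Its modulus is at most

$$\eta^{|\mathcal M|}\,\Psi_0\big(D\setminus{\textstyle\bigcup}\mathcal M\big)\prod_{\{a,b\}\in\mathcal M}A^0_{|b-a|}\le\eta^{|\mathcal M|}\,\Psi_0(D),$$

by Eq. (10). Thus $|\Psi/\Psi_0-1|\le(1+\eta)^{N^2/2}-1$. This is at most $\delta$ once $\eta\le\delta/N^2$, for which $n=O(\ln(N/\delta))$ suffices.

(b) Take the smallest $n$ with $4^n\ge\ell^3$. The integrand of Eq. (6) equals

$$\frac{2e^{-m}(1-\cos k)}{(1-e^{-m+ik})(1-e^{-m-ik})},$$

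which is at most $C\ell^2$ on the disks with $j\ge1$. On $I_0$ it lies in $[0,1]$, and both measures have mass at most $C/\ell$. Hence $|g-g_0|\le C/\ell$ on $[0,1]$, and $|\delta_k|\le C\min\{1,1/(k\ell)\}$. Summing Eq. (5) completes the proof. ∎

At the critical point, no choice of couplings improves the order of these depths.

**Theorem 2.** *Let $\Gamma=1$ and $N\ge e^{C\sqrt L}$. Every uRBM of depth $L$ has $E_{\rm var}-E_0\ge Ne^{-C\sqrt L}$, and its fidelity with $\Psi_0$ is at most $\exp(-Ne^{-C\sqrt L})$.*

*Proof.* We adapt Newman's argument for the rational approximation of $|x|$ [15]. Put $s=\sin(k/2)$, $d=2L+1$, and $P(s)=s\alpha(s^2)+(1-s)\beta(s^2)$. Since $\tan\theta^0_k=\cos(k/2)/(1+s)$, the tangent subtraction formula gives

$$\tan\delta_k=\tan\theta_k^0\;\frac{P(-s)}{P(s)}.$$

The polynomial $P$ has at most $d$ complex roots $a_j$, and

$$\left|\frac{P(-s)}{P(s)}\right|\ge B(s)=\prod_j\frac{\big|s-|a_j|\big|}{s+|a_j|},\qquad\int_0^\infty[-\ln B(s)]\,\frac{ds}s\le\frac{\pi^2d}2 .$$

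The last integrand is nonnegative. Let $s_0=e^{-\sqrt d}/2$, so that $[s_0,1/2]$ has logarithmic length $\sqrt d$. On at least half of this length, $B\ge e^{-\pi^2\sqrt d}$. Moreover, $B^2$ is rational of degree at most $2d$, and $\tan\theta_k^0>1/2$ for $s\le1/2$. Therefore

$$|\sin\delta_k|\ge c\,e^{-\pi^2\sqrt d}\qquad\text{for }s\in\mathcal I, \tag{11}$$

where $\mathcal I\subset[s_0,1/2]$ is a union of $O(d)$ intervals of total length at least $s_0/2$.

This set contains at least $cNs_0-O(d)$ allowed momenta, each with $\varepsilon_k\ge2s_0$. The claims follow from Eq. (5) and from the expression $\prod_{k>0}\cos^2\delta_k$ for the fidelity. ∎

The optimal variational error per spin of the infinite critical chain is thus $e^{-\Theta(\sqrt L)}$, and a fixed fidelity requires $L=\Theta(\ln^2N)$. For positive times, the Ansatz of Ref. [10] is Eq. (2) with $K_0=0$. The logarithmic depth suggested there is therefore not asymptotic.

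## III. Importance sampling guided by deep unrestricted neural network states

We consider two versions of the continuous-time algorithm [2,16]. Let $x^i$ be the configuration $x$ with spin $i$ flipped.

- In the *traced* version the hidden spins are summed exactly, and $r_i=\Psi(x^i)/\Psi(x)$. By Eq. (4), each ratio costs $O(N^3)$ arithmetic operations.
- In the *sampled* version, used in Ref. [2], $r_i=\phi(x^i,h)/\phi(x,h)$. The hidden spins are frozen during a time step. They are then updated with a transition matrix $\mathcal T(h'|h,x)$ that preserves $\phi(x,\cdot)$.

The local energy is $E_{\rm loc}=E_{\rm cl}-\Gamma\sum_ir_i$. During a step of duration $\Delta\tau\le1$, spin $i$ flips at rate $\Gamma r_i$, and the walker acquires the weight $w=\exp(-\int E_{\rm loc}\,d\tau)$. Branching then gives each walker an expected number of descendants proportional to its weight. We assume that the expected total is at most $N_w$.

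Let $\bar w_t$ be the mean weight in step $t$. After $T$ steps, the *growth estimator* is

$$\hat E_T=-\frac1{T\Delta\tau}\sum_{t=1}^T\ln\bar w_t,$$

with $\hat E_T=\infty$ if the population dies out. It equals the weighted mean local energy averaged continuously over imaginary time. The *mixed estimator* of Ref. [2] instead averages the local energy just after each branching.

Let $M_a$ be the one-step kernel of a single walker, weighted by $w^a$. In the sampled version the Feynman–Kac formula gives

$$M_a(x,h\to x',h')=\frac{\phi(x',h)}{\phi(x,h)}\,G_a\,\mathcal T(h'|h,x'),\qquad G_a=\langle x'|e^{-\Delta\tau[H-(1-a)E_{\rm loc}]}|x\rangle. \tag{12}$$

In the traced version, $\Psi$ replaces $\phi$ and $\mathcal T$ is absent. The next lemma uses the fractional-moment method familiar from directed polymers.

**Lemma 2.** *Suppose that $M_{1/2}^T1\le C_Ne^{-T(\Delta\tau E_0+\kappa)/2}$, with $C_N$ independent of $T$. Then, almost surely,*

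$$\liminf_{T\to\infty}\hat E_T\ge E_0+\frac{\kappa-2\ln N_w}{\Delta\tau}.$$

*Proof.* Walker $i$ has at most $N_ww_i/\sum_jw_j$ expected descendants, and $\bar w^{1/2}w_i/\sum_jw_j\le w_i^{1/2}$. For $f\ge0$, the conditional expectation of $\bar w^{1/2}\sum_{\rm descendants}f$ is thus at most $N_w\sum_{\rm parents}M_{1/2}f$. Iteration gives

$$\mathbb E\,e^{-T\Delta\tau\hat E_T/2}\le C_N'\,N_w^T\,e^{-T(\Delta\tau E_0+\kappa)/2}.$$

Markov's inequality and the Borel–Cantelli lemma give the claim. ∎

We first examine networks whose couplings stay bounded as $N$ grows.

**Theorem 3.** *(a) Consider the traced version with constant population, fixed $L$, and couplings in a fixed bounded set. As $T\to\infty$, the expectation of either estimator differs from $E_{\rm var}$ by at most*

$$C\sqrt{N\ln N_w/\Delta\tau},$$

*while $E_{\rm var}-E_0\ge cN$ for large $N$. Here $c$ and $C$ also depend on $L$ and on the bounded set.*

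*(b) Consider the sampled version with any $L$ and any $\mathcal T$. Almost surely,*

$$\liminf_{T\to\infty}\hat E_T\ge E_0+\frac{cN-2\ln N_w}{\Delta\tau},$$

*where $c$ depends only on $\Gamma$, $\Delta\tau$, and a bound on $|K_0|$ and $|K_1'|$.*

In both cases, at fixed $\Delta\tau$, every sufficiently small relative error requires an exponential population.

*Proof of (a).* A one-dimensional Gibbs measure with finite spin space and bounded finite-range interactions satisfies the logarithmic Sobolev inequality

$$\mathbb E\,f^2\ln\frac{f^2}{\mathbb Ef^2}\le C\sum_j\mathbb E(\nabla_jf)^2,$$

uniformly in its length [17]. Here $\nabla_j$ is the change under a flip of spin $j$. Closing the ring is a bounded perturbation and only changes $C$. We apply this to the distribution proportional to $\phi(x,h)\phi(x,\tilde h)$, whose visible marginal is $p_\Psi\propto\Psi^2$. There are two consequences.

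First, restricting to functions of $x$ gives the same inequality for the unweighted walker dynamics. That dynamics is reversible for $p_\Psi$ and has rates bounded below. Hypercontractivity [18] then gives $\|M_0f\|_2\le\|f\|_{1+e^{-c\Delta\tau}}$, with norms taken in $p_\Psi$. For a probability density $f$, Hölder's inequality turns this into

$$\|M_0f\|_2\le\|f\|_2^{\,1-\tanh(c\Delta\tau/2)}.$$

Second, $E_{\rm loc}(x,h)$ changes by a bounded amount under any flip. The standard Herbst argument, which applies the inequality to $f=e^{\lambda E_{\rm loc}/2}$, gives

$$\mathbb E\,e^{\lambda(E_{\rm loc}-E_{\rm var})}\le e^{C\lambda^2N}\qquad\text{for all real }\lambda.$$

The traced local energy is the conditional mean of $E_{\rm loc}(x,h)$ given $x$. By Jensen's inequality it obeys the same bound.

Let $f_t$ be the density, relative to $p_\Psi$, of the expected empirical distribution after branching $t$. Normalized weights are at most one, so $f_{t+1}\le N_wM_0f_t$ pointwise. Therefore

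$$\limsup_t\ \ln\|f_t\|_2\le C\ln N_w/\Delta\tau.$$

Within a step, the norm of the weighted distribution is at most $N_w\|f_t\|_2$, so the same bound holds there. For any density $f$, the Jensen and Cauchy–Schwarz inequalities give

$$\lambda\,(\mathbb E_fE_{\rm loc}-E_{\rm var})\le\ln\|f\|_2+C\lambda^2N.$$

Optimizing over $\lambda$ of either sign proves the first claim.

Finally, $g$ is rational and $g_0$ is not. Hence $\int_{\pi/4}^{3\pi/4}\varepsilon_k\sin^2\delta_k\,dk$ is positive. The integrand is jointly continuous in $k$ and the couplings, so compactness and Eq. (5) give $E_{\rm var}-E_0\ge cN$. ∎

*Proof of (b).* The kernel $M_0$ is stochastic. The kernel $M_1$ has the positive left eigenvector $\Psi_0(x)\phi(x,h)$, with eigenvalue $e^{-\Delta\tau E_0}$. It suffices to prove that

$$G_{1/2}\le e^{-cN/2}\sqrt{G_0G_1}\qquad\text{for all }x,x',h. \tag{13}$$

Indeed, the Cauchy–Schwarz inequality over $T$-step histories then gives the hypothesis of Lemma 2 with $\kappa=cN$.

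Take independent spin trajectories that flip at rate $\Gamma$, conditioned on the endpoints $x$ and $x'$. Let $Q$ be their law reweighted by $e^{-\int E_{\rm cl}d\tau}$, and put $Y=\int E_{\rm loc}\,d\tau$. Then

$$\frac{G_{1/2}^2}{G_0G_1}=\frac{(\mathbb E_Qe^{Y/2})^2}{\mathbb E_Qe^Y}.$$

Choose $\lfloor N/5\rfloor$ blocks of three consecutive sites, with at least two sites between blocks. Condition on all trajectories outside the blocks. The blocks become independent, and $Y$ equals a constant plus bounded block contributions $Y_j$. Since $Y_j$ is bounded,

$$\frac{(\mathbb Ee^{Y_j/2})^2}{\mathbb Ee^{Y_j}}=1-\frac{{\rm Var}\,e^{Y_j/2}}{\mathbb Ee^{Y_j}}\le1-c\,{\rm Var}\,Y_j.$$

If ${\rm Var}\,Y_j\ge c$, then Eq. (13) follows by multiplying over blocks and removing the conditioning with Jensen's inequality. The law of a block has density bounded below with respect to independent trajectories, so we may bound the variance for independent trajectories.

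Expand $E_{\rm loc}$ in monomials $a_S\prod_{i\in S}x_i$. Suppose $S$ lies in the block and no larger monomial contains it. Apply the orthogonal projection $\prod_{i\in S}(1-\mathbb E_i)$, where $\mathbb E_i$ averages over trajectory $i$. This removes all other monomials, so

$${\rm Var}\,Y_j\ge a_S^2\iint\prod_{i\in S}{\rm Cov}[x_i(\tau),x_i(\tau')]\,d\tau\,d\tau'\ge c\,a_S^2.$$

The last step holds because the covariances are continuous, positive on the interior diagonal, and nonnegative, the two-state transition matrices having positive determinant.

Now use $r_i=\exp[-2K_0x_i(x_{i-1}+x_{i+1})-2K_1'x_ih_i]$. The nonlinear monomials of $E_{\rm loc}$ are $x_ix_{i+1}$, $x_{i-1}x_{i+1}$, and $x_{i-1}x_ix_{i+1}$. Their respective coefficients are

$$a_2=\Gamma\cosh2K_1'\sinh4K_0-1,\qquad a_2'=-\Gamma\cosh2K_1'\sinh^22K_0,$$

$$a_3=\Gamma h_i\sinh2K_1'\sinh^22K_0.$$

The standard deviation of $Y_j$ is at least $c|a_3|$. Dropping the cubic terms shows that it is also at least $c\max(|a_2|,|a_2'|)-C|a_3|$. Since $a_2$ and $a_2'$ never vanish together, it is bounded below on bounded sets of couplings. ∎

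We now show that the deep networks remove this obstruction. We use multinomial branching, in which each of the $N_w$ new walkers independently chooses a parent with probability proportional to its weight. All walkers start from one arbitrary configuration.

**Theorem 4.** *For any $\Gamma>0$, use the network of Theorem 1(a) with $\delta=N^{-2}$, which has $O(\ln^2N)$ layers. The traced version satisfies*

$$\sqrt{\mathbb E(\hat E_T-E_0)^2}\le\frac C{\Delta\tau}\left(\frac1{N^2N_w}+\frac1{N\sqrt{TN_w}}+\frac1{N^2T}\right). \tag{14}$$

*At fixed $\Delta\tau$, an absolute error $e_{\rm abs}\le1$ is therefore reached with $N_w=T=O(1/e_{\rm abs})$, uniformly in $N$. The expected number of arithmetic operations is polynomial in $N$ and $1/e_{\rm abs}$.*

*The sampled version also has polynomial cost if $\Delta\tau$ is a suitable inverse polynomial in $N$ and each walker redraws its hidden spins exactly before every step.*

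*Proof.* We use a martingale argument of a standard type [6,19]. Let $\varrho=\Psi_0/\Psi$. In both versions, Eq. (12) gives

$$\mathbb E[w\,\varrho(x')\,|\,x]=e^{-\Delta\tau E_0}\varrho(x).$$

Let $U_t$ be the weighted mean of $\varrho$ at the end of step $t$. Given the history up to the end of step $t-1$, the variables $X_i=e^{\Delta\tau E_0}w_i\varrho(x_i')/U_{t-1}$ are independent with mean one. Their average is $\bar X_t=e^{\Delta\tau E_0}\bar w_tU_t/U_{t-1}$. Hence

$$\hat E_T-E_0=-\frac1{T\Delta\tau}\Big(\sum_{t=1}^T\ln\bar X_t+\ln\frac{U_0}{U_T}\Big).$$

We have $|\ln X_i|\le b$, where $b=C\delta+\Delta\tau\max|E_{\rm loc}-E_0|$. If $b=O(1)$, Taylor expansion bounds both the conditional mean and the conditional second moment of $\ln\bar X_t$ by $Cb^2/N_w$ in modulus. The centered terms are martingale differences. The root-mean-square error is thus at most

$$\frac C{\Delta\tau}\Big(\frac{b^2}{N_w}+\frac b{\sqrt{TN_w}}+\frac\delta T\Big). \tag{15}$$

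In the traced version, let $r_i^0$ be the flip ratios of $\Psi_0$. They obey $\Gamma\sum_ir_i^0=E_{\rm cl}-E_0\le CN$, and $|r_i/r_i^0-1|\le C\delta$. Hence $b\le C/N$, which proves Eq. (14). Each walker makes $O(N)$ flips per step on average, so the cost is polynomial.

In the sampled version, $|E_{\rm loc}|$ and $|E_0|$ are at most $E_{\max}=N(1+\Gamma e^{4K_0+2K_1'})$. The measure $\nu$ has mass at least $1/2$ and is supported below $m_*+6n$, where $n=O(\ln N)$. By Eq. (7), $E_{\max}$ is polynomial in $N$. Choosing $\Delta\tau=1/E_{\max}$ gives $b=O(1)$, and Eq. (15) shows that $N_w=T=O(E_{\max}/e_{\rm abs})$ suffices.

For the exact redraw, merge the fixed visible spins into a single spin and absorb their signs into the couplings. The result is a planar Ising model without field, which can be sampled in polynomial time by Pfaffian methods [20]. ∎

A polynomial population might conceivably compensate for a much shallower network, and Theorem 2 alone does not exclude this. Our last result does, without any bound on the couplings.

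**Theorem 5.** *Let $\Gamma=1$ and $N\ge e^{C\sqrt L}$. For every uRBM of depth $L$, the traced version satisfies, almost surely,*

$$\liminf_{T\to\infty}\hat E_T-E_0\ge Ne^{-C\sqrt L}-\frac{2\ln N_w}{\Delta\tau}. \tag{16}$$

*Proof.* Let $N\lambda$ be the lowest eigenvalue of $(H-E_0)+(H-E_{\rm loc})$. By Eq. (12), Lemma 2 applies with $\kappa=\Delta\tau N\lambda$. We must show that $\lambda\ge e^{-C\sqrt L}$.

The normalized lowest eigenvector $\chi$ is positive and invariant under translations and global spin reversal. With $\rho_i=\chi(x^i)/\chi(x)$, direct expansion gives

$$\langle\chi|H-E_{\rm loc}|\chi\rangle=\frac12\sum_{i,x}\chi(x)^2\frac{(\rho_i-r_i)^2}{r_i}.$$

The same identity holds for $H-E_0$, with $r_i^0$ in place of $r_i$. Thus, for each $i$,

$$\sum_x\chi(x)^2\left[\frac{(\rho_i-r_i^0)^2}{r_i^0}+\frac{(\rho_i-r_i)^2}{r_i}\right]=2\lambda. \tag{17}$$

If $\lambda$ were small, $\chi$ would locally resemble both $\Psi_0$ and $\Psi$. We construct a local operator that distinguishes them.

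*(i) The operator.* Keep $d$, $s_0$, and $\mathcal I$ from Theorem 2. Let $z_j$ be the at most $d$ roots of $\Omega(u)=u\alpha^2+(1-u)\beta^2$. Define the real polynomials

$$v_j=\frac{|u-z_j|^2}{(1+|z_j|)^2},\qquad W=\prod_j\big[1-(1-v_j)^\Lambda\big],$$

where $\Lambda=\lceil\vartheta^{-2}\ln2d\rceil$ and $\vartheta=s_0^2/(16d)$. The polynomial $W$ is divisible by $\Omega$, and $0\le W\le1$ on $[0,1]$.

Moreover, $W\ge1/2$ unless some $v_j<\vartheta^2$. That inequality forces $|z_j|\le3$ and confines $u$ to an interval of length at most $8\vartheta$. In the variable $s\ge s_0$, these intervals have total length at most $4d\vartheta/s_0=s_0/4$. Removing them from $\mathcal I$ leaves a set $\mathcal K$ of at least $cNs_0$ positive momenta on which both $W\ge1/2$ and Eq. (11) hold.

With $\theta_{-k}=-\theta_k$, the fermion operators $\gamma_k=\cos\theta_k\,f_k-i\sin\theta_k\,f^\dagger_{-k}$ annihilate $\Psi$. Set

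$$\xi_a=\frac1{\sqrt N}\sum_ke^{ika}W\cos\theta_k\,\gamma_k,\qquad\xi_a'=\frac1{\sqrt N}\sum_ke^{ika}W\sin\theta_k\,\gamma_k,$$

and $O_a=\xi_a^\dagger\xi_a+\xi_a'^\dagger\xi_a'$. Then $O_a\Psi=0$, $\|O_a\|\le2$, and $\sum_aO_a=\sum_kW^2\gamma_k^\dagger\gamma_k$.

Because $\Omega$ divides $W$, the functions $W\cos^2\theta_k$, $W\sin^2\theta_k$, and $W\sin\theta_k\cos\theta_k$ are trigonometric polynomials. Their degree is at most $R=(2\Lambda+1)d\le e^{C\sqrt L}$. So $O_a$ is bilinear in the fermions within distance $R$ of $a$. Its off-diagonal elements connect $x$ only to configurations $x^I$ obtained by flipping one of $O(R^2)$ intervals $I$, each of length at most $2R$.

*(ii) Upper bound.* Let $0<\zeta\le1/(2R)$. Call the flip of spin $i$ at $x$ *bad* if $|\ln(\rho_i/r_i^0)|>\zeta$ or $|\ln(\rho_i/r_i)|>\zeta$. Equations (9) and (10) give $\Psi_0(x^I)/\Psi_0(x)\ge c/|I|$, and in particular $r_i^0\ge c$.

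For a bad flip, the bracket in Eq. (17) is at least $c\zeta^2$. This is immediate in the first case. Otherwise $\rho_i\ge c$, and we use $(\rho-r)^2/r\ge\rho\ln^2(\rho/r)$. Hence a given spin has a bad flip with $\chi^2$-probability at most $C\lambda/\zeta^2$.

Call $x$ *good* if each of the above intervals can be flipped from left to right without a bad flip. If $x$ is not good, a first bad flip occurs at some $x^{I'}$, where $I'$ is an initial segment, possibly empty. The earlier flips are not bad, so

$$\chi(x^{I'})\ge e^{-1}\chi(x)\frac{\Psi_0(x^{I'})}{\Psi_0(x)}\ge\frac cR\,\chi(x).$$

The map $x\to x^{I'}$ is a bijection, and there are $O(R^2)$ choices of segment. The probability that $x$ is not good is therefore at most $CR^4\lambda/\zeta^2$.

For good $x$, the ratios $\chi(x^I)/\chi(x)$ and $\Psi(x^I)/\Psi(x)$ agree within a factor $e^{2R\zeta}$. Since $O_a\Psi=0$, we get $|(O_a\chi)(x)|\le CR\zeta\sum_I\chi(x^I)$. Applying the Cauchy–Schwarz inequality to the good and the remaining configurations separately gives

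$$\langle\chi|O_a|\chi\rangle\le CR^3\zeta+CR^2\sqrt\lambda/\zeta.$$

Choose $\zeta=\lambda^{1/4}$, or let $\zeta\to0$ if $\lambda=0$. This gives

$$\langle\chi|O_a|\chi\rangle\le CR^3\lambda^{1/4}. \tag{18}$$

If $\lambda^{1/4}>1/(2R)$, Eq. (18) follows directly from $\|O_a\|\le2$.

*(iii) Lower bound.* Let $\gamma_k^0$ be the annihilators of $\Psi_0$, and $n_k=\|\gamma_k^0\chi\|^2$. Then

$$\sum_k2\varepsilon_kn_k=\langle\chi|H-E_0|\chi\rangle\le N\lambda.$$

Since $\gamma_k=\cos\delta_k\,\gamma_k^0-i\sin\delta_k\,\gamma^{0\dagger}_{-k}$, we have

$$\|\gamma_k\chi\|^2\ge\tfrac12\sin^2\delta_k-n_k-n_{-k}.$$

Summing over $\mathcal K$, where $\varepsilon_k\ge2s_0$, gives

$$\frac1N\sum_a\langle\chi|O_a|\chi\rangle\ge c\,s_0\,e^{-2\pi^2\sqrt d}-\lambda/s_0.$$

Both $R$ and $1/s_0$ are at most $e^{C\sqrt L}$. Comparison with Eq. (18) yields $\lambda\ge e^{-C\sqrt L}$. ∎

These results fix the depth threshold at the critical point up to a constant factor. With one walker, the traced algorithm is an ergodic chain that samples $\Psi^2$, so its energy converges to $E_{\rm var}$. By Theorem 1(b), a depth $C\ln^2e_{\rm rel}^{-1}$ then reaches a relative error $e_{\rm rel}$ for every $N$.

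Conversely, let $e_{\rm rel}\le1/16$ and $N\ge e_{\rm rel}^{-1/2}$. If $L\le c\ln^2e_{\rm rel}^{-1}$, the first term in Eq. (16) is at least $N\sqrt{e_{\rm rel}}\ge4Ne_{\rm rel}$. Since $|E_0|\le2N$, reaching the target requires

$$N_w\ge\exp(e_{\rm rel}\,\Delta\tau\,N).$$

Taking $e_{\rm rel}=N^{-1/2}$ shows that, at fixed $\Delta\tau$, a fixed absolute error with a polynomial population requires $L\ge c\ln^2N$. This matches Theorem 4.

## IV. Conclusions

Unrestricted neural network states make PQMC simulations of the ferromagnetic Ising chain provably polynomial, provided their depth grows with the system size or with the requested accuracy. A network with $O(\ln^2N)$ parameters, obtained from a quadrature rule and a continued fraction, suffices at every field. At the critical point this order is optimal. At fixed depth, even exact summation of the hidden spins leaves a subexponential population at the variational energy per spin. This suggests that the power laws of Ref. [2] describe a finite-size regime, although our constants are too crude to locate the crossover.

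Theorem 3(a) covers both estimators, while Theorems 3(b) and 5 concern the growth estimator. We have not proved a lower bound for the exact combination used in Ref. [2], namely sampled hidden spins with measurements only at branching times. Estimators corrected by reweighting are also outside our analysis. Theorem 4 assumes exact summation or exact sampling of the hidden spins, and it remains open whether local Metropolis updates suffice.

The construction uses the free-fermion structure of the chain, whose ground-state energy is known exactly. The results therefore measure the resources that guided PQMC needs on this benchmark. Lemma 2 and the error bound (15) do not use integrability, so they may help to establish similar depth requirements for the frustrated models relevant to quantum annealing.
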